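\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
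\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On irreducibility of parabolic induction for classical groups over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a geometric sufficient condition for the irreducibility of a parabolically induced representation $\pi\rtimes\sigma$ of a $p$-adic symplectic or odd special orthogonal group. Here $\sigma$ is an arbitrary irreducible representation, and $\pi$ is attached to a rigid module over the preprojective algebra, subject to a sign condition on its self-dual summands. For instance, $\pi$ can be any irreducible product of ladder representations. The condition says that the direct sum of the conormal vectors attached to $\pi$, $\sigma$ and $\pi^\vee$ lies on only one component of a conormal variety. It is implied by a rank condition on matrices of polynomial size.
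\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Since the work of Bernstein and Zelevinsky, parabolic induction has been the main tool for organizing the representations of a $p$-adic group, and deciding its irreducibility has been a basic problem. For the general linear group, Lapid and M\'inguez solved it for $\pi\times\sigma$ with $\pi$ a ladder representation and $\sigma$ arbitrary \cite{LM1}. They later conjectured a geometric criterion in the spirit of Geiss, Leclerc and Schr\"oer \cite{LM2}. Irreducible representations correspond to components of a variety of modules over the preprojective algebra. If the component of $\pi$ is rigid, then $\pi\times\sigma$ should be irreducible exactly when there are generically no extensions between the two components. This was recently proved by Lapid and M\'inguez in the multiplicity free case \cite{LM3} and by Droschl in general \cite{Dro}.

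For the other classical groups much less is known about the induced representation $\pi\rtimes\sigma$. The available criteria restrict at least one of the factors severely. Mui\'c treated essentially square-integrable $\pi$ and tempered $\sigma$ \cite{Mu}. Lapid and Tadi\'c treated ladder representations $\pi$ and supercuspidal $\sigma$, and proposed going beyond supercuspidal $\sigma$ as the next step \cite{LT}. Atobe treated essentially Speh $\pi$ and $\sigma$ of Arthur type \cite{At}. The theory of derivatives \cite{AM} allows arbitrary $\sigma$, but it concerns supercuspidal $\pi$ and certain segments of length two.

In this paper we prove the analogue for classical groups of the irreducibility half of the Lapid--M\'inguez conjecture. We use Kato's exotic parameters \cite{K}. They attach to every irreducible $\sigma$ a component $D$ of a variety of framed symplectic modules, with no local system as additional datum. Let $C$ be the component of $\pi$. For $x\in C$ and $y\in D$ we form the framed symplectic module $x\oplus y\oplus x^*$. Our main result (Theorem \ref{thm: main}) is that \emph{if $C$ is rigid and orthogonal, and $x\oplus y\oplus x^*$ lies on only one component for some $x$ and $y$, then $\pi\rtimes\sigma$ is irreducible and corresponds to that component}. There is no assumption on $\sigma$. The word ``orthogonal'' refers to a sign condition on the self-dual summands of $x$ (Definition \ref{def: orth}). Both conditions on $C$ hold for every irreducible product of ladder representations, and so for every generic, unramified or unitarizable $\pi$. The condition on $x\oplus y\oplus x^*$ follows from the exactness of two explicit three-term complexes (Proposition \ref{prop: linear}). We do not prove the converse of the theorem; see Remark \ref{rem: converse}.

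The proof has a geometric part and an algebraic part. In the first we use vanishing cycles to show that a suitably normalized intertwining operator is invertible, and that it is scalar in the self-dual case. Vanishing cycles were introduced to the study of $p$-adic parameters in \cite{CFMMX}. Our use of them, and of a connected stabilizer to trivialize a Weyl element, parallels Droschl's work on the general linear group \cite{Dro}. In the second part we adjoin another copy of $\pi$, following an idea of Kang, Kashiwara, Kim and Oh \cite{KKKO}. Their argument does not carry over directly, because the new copy is reflected and has to cross the old one a second time. We handle this crossing with a lemma on tensor factors of Yangian modules.

The paper is arranged as follows. In \S\ref{sec: prelim} we pass to graded Hecke algebras and collect what we need about the general linear group. In \S\ref{sec: class} we recall the exotic classification and describe induction in its terms. In \S\ref{sec: regular} we introduce regular points and carry out the geometric part of the proof. The algebraic part and the main theorem are in \S\ref{sec: irred}. In \S\ref{sec: appl} we derive the linear criterion and spell it out in special cases.

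\section{Preliminaries}\label{sec: prelim}

\subsection{Graded Hecke algebras}

Fix $\alpha\in\R$. Let $W_n$ be the group of signed permutations of $\epsilon_1,\dots,\epsilon_n$. Its simple reflections $s_1,\dots,s_n$ correspond to the roots $\beta_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\beta_n=\epsilon_n$. Put $k_i=1$ for $i<n$ and $k_n=\alpha$. The graded Hecke algebra $\HH_n$ is generated by $\C[W_n]$ and $\C[\epsilon_1,\dots,\epsilon_n]$, with the relations
\[
s_if-s_i(f)s_i=k_i\,\partial_if,\qquad \partial_if=\frac{f-s_i(f)}{\beta_i}.
\]
Let $\HH^A_n$ be the subalgebra generated by the polynomials and the symmetric group $S_n$. Unless a ring of coefficients is indicated, modules are finite-dimensional over $\C$ and the $\epsilon_i$ have real eigenvalues on them.

We write $\pi\times\pi'$ for induction from $\HH^A_m\otimes\HH^A_{m'}$ to $\HH^A_{m+m'}$. We write $\Ind$ for induction from $\HH^A_m\otimes\HH_n$ to $\HH_{m+n}$, and $\pi\rtimes\sigma=\Ind(\pi\otimes\sigma)$. Let $\pi^\vee$ be the twist of $\pi$ by the automorphism $\epsilon_i\mapsto-\epsilon_{m+1-i}$, $s_i\mapsto s_{m-i}$ of $\HH^A_m$. An irreducible $\pi$ is \emph{$\square$-irreducible} if $\pi\times\pi$ is irreducible. It is \emph{prime} if $m>0$ and $\pi$ is not a product of two modules of positive rank.

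The relation to $p$-adic groups is as follows. Consider a tower of symplectic or odd special orthogonal groups over a $p$-adic field. Let $\sigma_c$ be an irreducible supercuspidal representation of one of them, and let $\rho$ be a self-dual irreducible supercuspidal representation of a general linear group. Let $\alpha\ge0$ be the point at which $\rho|\cdot|^\alpha\rtimes\sigma_c$ reduces. By the work of Heiermann \cite{H} and Lusztig \cite{Lu}, the finite length representations supported on $\sigma_c$ and the real twists of $\rho$ form a category equivalent to that of modules over the algebras $\HH_n$. The same holds for general linear groups and the algebras $\HH^A_m$, compatibly with parabolic induction (see also \cite{CH}). By Jantzen's decomposition \cite{J}, the irreducibility problem for arbitrary supercuspidal support reduces to these categories and to those of non-self-dual $\rho$. The latter involve only algebras of type $A$. We therefore work with $\HH_n$ throughout.

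\subsection{Intertwining operators}\label{sec: inter}

Let $\OO=\C[[t]]$ and $\KK=\C((t))$. For a module $M$ over $\HH^A_m$ or $\HH^A_m\otimes\HH_n$, let $M_t$ be $M\otimes\OO$ with $\epsilon_i$ acting by $\epsilon_i+t$ for $i\le m$. Define $M_{-t}$ similarly. The action of the finite Weyl group on $\Ind M_t$ does not depend on $t$. We will use two standard consequences of the theory of intertwining elements \cite{Lu}.
\begin{enumerate}
\item[(J1)] Over $\KK$, the functor $\Ind$ is an equivalence from the modules with the central character of $\pi_t\otimes\sigma$ to the $\HH_{m+n}$-modules with the corresponding central character. In particular, $\pi_t\rtimes\sigma$ is absolutely irreducible over $\KK$ when $\pi$ and $\sigma$ are irreducible. The same holds for $\pi_t\times\pi'$.
\item[(J2)] For every $\HH_n$-module $M$ there is an isomorphism $J_{\pi,M}:\pi_t\rtimes M\to\pi^\vee_{-t}\rtimes M$ over $\KK$, which is functorial in $M$. The operator $J_{\pi,\pi'\rtimes\sigma}$ is the composition
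\[
\pi_t\times\pi'\rtimes\sigma\to\pi'\times\pi_t\rtimes\sigma\to\pi'\times\pi^\vee_{-t}\rtimes\sigma\to\pi^\vee_{-t}\times\pi'\rtimes\sigma .
\]
The middle map is induced from $J_{\pi,\sigma}$. The outer maps are induced from isomorphisms between the products in type $A$.
\end{enumerate}

\subsection{The general linear group}\label{sec: GL}

Graded vector spaces are finite-dimensional and graded by $\R$. For such a space $W$, let $G_W$ be the group of its graded automorphisms and $E_W$ the space of its endomorphisms of degree $1$. Let $\Lambda_W$ be the variety of commuting pairs $x=(a,b)$ of endomorphisms of degrees $1$ and $-1$. Its points are modules over the preprojective algebra $\Pi$ of the quiver with arrows $r\to r+1$, $r\in\R$. The dual module $x^*$ is $W^*$ with the transposed maps, graded by $(W^*)_r=(W_{-r})^*$.

The irreducible components of $\Lambda_W$ are the closures of the conormal bundles of the $G_W$-orbits in $E_W$. They parametrize the irreducible $\HH^A_m$-modules whose central character is the multiset of degrees of $W$. We denote this bijection by $C\mapsto\pi(C)$ and normalize it by the construction of \S\ref{sec: ext}. It is Zelevinsky's classification, up to the Zelevinsky involution, which affects none of the statements below. We have $\pi(C^*)=\pi(C)^\vee$.

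A module $x$ is \emph{rigid} if $\Ext^1_\Pi(x,x)=0$. Its orbit is then open in $\Lambda_W$, and the closure of the orbit is called a rigid component. If $x$ lies on only one component $C$, we write $\pi(x)=\pi(C)$. The next statement follows from \cite[Theorem 1]{Dro} and \cite[Corollary 3.3 and Proposition 6.1]{AL}.

\begin{thm}\label{thm: GL}
Let $C$ be a rigid component and $C'$ any component. Then $\pi(C)\times\pi(C')$ is irreducible if and only if $\Ext^1_\Pi(x,x')=0$ for some $(x,x')\in C\times C'$. In this case it corresponds to the closure of the set of direct sums $x\oplus x'$. In particular, $\pi(C)$ is $\square$-irreducible.
\end{thm}

\begin{lem}\label{lem: prime}
If $x$ is rigid and indecomposable, then $\pi(x)$ is prime.
\end{lem}

\begin{proof}
Regard $x$ as a module over the preprojective algebra of a finite quiver of type $A$, and choose a maximal rigid module $x_0$ having $x$ as a summand. Suppose that $\pi(x)=\pi(C_1)\times\pi(C_2)$. Since $\pi(x_0)\times\pi(x)$ is irreducible, so is $\pi(x_0)\times\pi(C_i)$ for $i=1,2$. Hence there are $x_i\in C_i$ with $\Ext^1_\Pi(x_0,x_i)=0$. By \cite[Theorem 2.2]{GLS}, each $x_i$ is a direct sum of summands of $x_0$. Thus $x_1\oplus x_2$ is rigid and $\pi(x)=\pi(x_1\oplus x_2)$. It follows that $x\simeq x_1\oplus x_2$, so one of the $x_i$ is zero.
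\end{proof}

By a \emph{form} on $x$ we mean a non-degenerate bilinear form on $W$ which pairs $W_r$ with $W_{-r}$ and for which $a$ and $b$ are self-adjoint. This is the same as an isomorphism $x\simeq x^*$.

\begin{defi}\label{def: orth}
A rigid module, or its component, is \emph{orthogonal} if each of its self-dual indecomposable summands has a symmetric form.
\end{defi}

\begin{exam}\label{ex: ladder}
The component of a ladder representation is rigid. Its rigid module has a basis indexed by the boxes of a skew Young diagram, and $a$ and $b$ move a box along its row and its column respectively. The indecomposable summands correspond to the connected components of the diagram. If such a summand is self-dual, its diagram is centrally symmetric, and pairing each box with the opposite one gives a symmetric form. By Theorem \ref{thm: GL}, the component of every irreducible product of ladder representations is therefore rigid and orthogonal.
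\end{exam}

\section{Classification}\label{sec: class}

The results of this section are known or standard. We present them in the form in which they will be used.

\subsection{Exotic parameters}

Let $V$ be a graded space of dimension $2n$ with a symplectic form $\omega$ which pairs $V_r$ with $V_{-r}$. The multiset of degrees of $V$ is a central character of $\HH_n$. Let $G_V$ be the group of graded symplectic automorphisms of $V$. It is connected and reductive. Set
\begin{align*}
E_V&=\{(v,a):v\in V_\alpha,\ a\in\End V\text{ self-adjoint of degree }1\},\\
E_V^*&=\{(v',b):v'\in V_{-\alpha},\ b\in\End V\text{ self-adjoint of degree }-1\}.
\end{align*}
These spaces are dual under the pairing $\omega(v,v')+\frac12\tr ab$. Let $\Lambda_V\subset E_V\times E_V^*$ be the zero set of the moment map $\mu$, with its reduced structure. Up to a sign, its equation is
\[
[a,b]=\omega(v',\cdot)\,v+\omega(v,\cdot)\,v'.
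\]

\begin{thm}[Kato \cite{K}]\label{thm: Kato}
The group $G_V$ has finitely many orbits in $E_V$, and their stabilizers are connected. The orbits parametrize the irreducible $\HH_n$-modules with the central character given by $V$.
\end{thm}

The components of $\Lambda_V$ are the closures of the conormal bundles of these orbits. They are also the closures of the conormal bundles of the orbits in $E_V^*$, which are finite in number by Pyasetskii's theorem. We write $\sigma(D)$ for the irreducible module attached to a component $D$.

\subsection{The extension algebra}\label{sec: ext}

Let $Y_V$ be the variety of triples $(v,a,F_\bullet)$, where $(v,a)\in E_V$ and $F_\bullet$ is a complete self-orthogonal flag of graded subspaces of $V$ with $v\in F_n$ and $aF_i\subset F_{i-1}$. It is smooth, and proper over $E_V$. Its connected components are indexed by the sequences $\mathbf r=(r_1,\dots,r_n)$, where $r_i$ is the degree of $F_i/F_{i-1}$. Let $\LL_V$ be the direct image on $E_V$ of the constant sheaf of $Y_V$, and let
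\[
A_V=\Ext^*_{G_V}(\LL_V,\LL_V).
\]
The completion of $A_V$ with respect to its grading is isomorphic to the completion of $\HH_n$ at the central character of $V$ (cf.\ \cite{K,VV,Sa}).

We recall why. The algebra $A_V$ acts faithfully on $H^*_{G_V}(Y_V)$, which is a sum over $\mathbf r$ of polynomial rings in the classes $c_1(F_i/F_{i-1})$. It is generated by the multiplication operators and by the correspondences attached to the simple reflections. The correspondence for $s_i$ with target $\mathbf r$ acts by a divided difference if $\beta_i(\mathbf r)=0$ and by $s_i$ otherwise. If $\beta_i(\mathbf r)=k_i$, this is followed by multiplication by the Euler class of the weight $\beta_i$. On the other hand, $s_i-1$ acts in the faithful polynomial representation of $\HH_n$ by $(k_i-\beta_i)\partial_i$. If we put $\epsilon_i=r_i+c_1(F_i/F_{i-1})$ and complete, the two sets of operators generate the same algebra.

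By the decomposition theorem, $\LL_V$ is a direct sum of shifts of the complexes $\IC(O)$, where $O$ runs over the orbits. The multiplicity space of $\IC(O)$ is the irreducible module attached to $O$ in Theorem \ref{thm: Kato}. More generally, let $\Phi$ be a linear functor from semisimple equivariant complexes to graded vector spaces which commutes with shifts. Then $\Phi(\LL_V)$ is an $A_V$-module. If it is finite-dimensional, the irreducible module attached to $O$ occurs in it with multiplicity $\dim\Phi(\IC(O))$; see \cite[\S8.6]{CG}.

The same construction with complete flags in $W$ gives a complex $\LL_W$ on $E_W$ and an algebra $A_W$, related in the same way to $\HH^A_m$.

\subsection{Induction}\label{sec: ind}

Fix $W$ of dimension $m$ and $V$ of dimension $2n$. Let $G$, $E$, $\Lambda$, $\LL$ and $A$ be the objects attached to the graded symplectic space $W\oplus V\oplus W^*$. Let $\lambda$ be the cocharacter of $G$ with weights $1,0,-1$ on the three summands. Subscripts on $E$ and on $\g=\operatorname{Lie}G$ refer to the weights of $\lambda$. The centralizer of $\lambda$ is $G_0=G_W\times G_V$. Its fixed points in $E$ and $\Lambda$ are $E_0=E_W\times E_V$ and $\Lambda_0=\Lambda_W\times\Lambda_V$. We denote the inclusion $\Lambda_0\subset\Lambda$ by
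\[
(x,y)\mapsto x\boxplus y=x\oplus y\oplus x^*.
\]
Put $\LL_0=\LL_W\boxtimes\LL_V$ and $A_0=A_W\otimes A_V$.

Let $q:E_{\ge0}\to E$ be the inclusion and $p:E_{\ge0}\to E_0$ the projection. The hyperbolic restriction $\Res=p_*q^!$ takes semisimple $G$-equivariant complexes to semisimple $G_0$-equivariant complexes \cite{Br}.

\begin{lem}\label{lem: ind}
Let $\Phi$ be a functor as above on the semisimple $G_0$-equivariant complexes on $E_0$. Then $\Phi(\Res\LL)\simeq\Ind\Phi(\LL_0)$, after completion if $\Phi(\LL_0)$ is infinite-dimensional.
\end{lem}

\begin{proof}
Up to a shift, $\Res$ is right adjoint to the usual induction functor $I$ on sheaves. We have $I\LL_0=1_0\LL$, where $1_0\in A$ is the idempotent of the sequences $\mathbf r$ whose first $m$ terms are the degrees of $W$. The homomorphism $A_0\to1_0A1_0$ defined by $I$ is compatible with the polynomial representations, because $H^*_G(I\FF)=H^*_{G_0}(\FF)$ functorially in $\FF$. It therefore corresponds to the inclusion $\HH^A_m\otimes\HH_n\subset\HH_{m+n}$. Since $\Res\LL$ is a sum of shifts of summands of $\LL_0$, we get
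\[
\Phi(\Res\LL)=\Ext^*(\LL_0,\Res\LL)\otimes_{A_0}\Phi(\LL_0)=A1_0\otimes_{A_0}\Phi(\LL_0).\qedhere
\]
\end{proof}

\begin{coro}\label{cor: sum}
Let $e\in E_0$ and let $\pi\otimes\sigma$ be attached to the orbit $G_0e$. Then the irreducible module attached to $Ge$ is a subquotient of $\pi\rtimes\sigma$.
\end{coro}

\begin{proof}
Take for $\Phi$ the multiplicity space of $\IC(G_0e)$. By Lemma \ref{lem: ind}, we have to show that a shift of $\IC(G_0e)$ is a summand of $\Res\IC(Ge)$. Near $e$ the complex $\IC(Ge)$ is a shifted constant sheaf on the smooth variety $Ge$. So near $e$ its hyperbolic restriction is a shifted constant sheaf on $Ge\cap E_0$. The orbit $G_0e$ is open in $Ge\cap E_0$, since both have tangent space $\g_0e$ at $e$. The claim now follows from semisimplicity.
\end{proof}

\section{Regular points}\label{sec: regular}

\subsection{Definition and basic properties}

In this subsection $(G,E,\Lambda)$ may be any of the triples considered above.

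\begin{defi}
A point of $\Lambda$ is \emph{regular} if it lies on only one irreducible component. If $y\in\Lambda_V$ is regular and lies on $D$, we write $\sigma(y)=\sigma(D)$.
\end{defi}

Regularity is an open condition. A point $z=(e,\xi)$ of $\Lambda$ always lies in the conormal bundle of $Ge\subset E$ and in that of $G\xi\subset E^*$. If $z$ is regular, then $\Lambda$ coincides with each of these bundles near $z$. Thus the regular points are exactly the smooth points of $\Lambda$. The fixed points of a torus on a smooth variety form a smooth variety, so we obtain:

\begin{lem}\label{lem: Levi}
If $x\boxplus y$ is regular, then $x$ and $y$ are regular.
\end{lem}

For $\xi\in E^*$ let $Z_\xi=\{e\in E:(e,\xi)\in\Lambda\}$. This is a linear subspace of $E$. The orbits in $E$ are cones, being finite in number, so $\xi$ vanishes on $Z_\xi$. Let $\phi_\xi$ be the vanishing cycle functor of the linear function $\xi$. (For $\xi=0$ it is the identity.) For any constructible complex $\FF$, the support of $\phi_\xi\FF$ consists of points $e$ such that $(e,\xi)$ is in the singular support of $\FF$ \cite[\S8.6]{KS}. If $\FF$ is equivariant, its singular support lies in $\Lambda$, so $\phi_\xi\FF$ is supported on $Z_\xi$.

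\begin{lem}\label{lem: constant}
Let $z=(e,\xi)$ be regular. For every $G$-equivariant complex $\FF$, the complex $\phi_\xi\FF$ is constant on a neighborhood of $e$ in $Z_\xi$. If $\FF=\IC(Ge)$, its stalk at $e$ is one-dimensional.
\end{lem}

\begin{proof}
Near $z$, the singular support of $\FF$ is contained in the conormal bundle of $Ge$. By \cite[Proposition 6.6.1]{KS}, $\FF$ is isomorphic to a constant complex on $Ge$, modulo complexes whose singular support avoids $z$. Such complexes have no vanishing cycles near $e$. So we may replace $\FF$ by a constant complex on $Ge$, which has rank one if $\FF=\IC(Ge)$.

The critical scheme of $\xi|_{Ge}$ is the intersection of the conormal bundle of $Ge$ with $E\times\{\xi\}$. Near $z$ this bundle is also the conormal bundle of $G\xi$, whose scheme-theoretic fiber over $\xi$ is $Z_\xi$. Hence the critical scheme is smooth and equal to $Z_\xi$ near $e$. By the Morse--Bott lemma, $\xi|_{Ge}$ is locally a non-degenerate quadratic form in the directions normal to $Z_\xi$. Both assertions follow.
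\end{proof}

\subsection{Regularity and intertwining operators}

We return to the notation of \S\ref{sec: ind}. No rigidity is assumed in the following proposition.

\begin{prop}\label{prop: geom}
Suppose that $z=x\boxplus y$ is regular. Let $\pi=\pi(x)$ and $\sigma=\sigma(y)$.
\begin{enumerate}
\item There is an isomorphism $\pi_t\rtimes\sigma\to\pi^\vee_{-t}\rtimes\sigma$ over $\OO$.
\item If $x$ has a symmetric form, there is an isomorphism $\pi_t\rtimes\sigma\to\pi_{-t}\rtimes\sigma$ over $\OO$ which is the identity modulo $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $z=(e,\xi)$ and let $\C^*$ act through $\lambda$. It fixes $e$ and $\xi$. Identify the completion of $H^*_{\C^*}(\mathrm{pt})$ with $\OO$. For an equivariant complex $\FF$ on $E$ put
\[
\Phi(\FF)=\prod_jH^j_{\C^*}\big((\phi_\xi\FF)_e\big).
\]
Define $\Phi_0$ in the same way on $E_0$.

\emph{Step 1: the Levi subgroup.} Let $M=H^*((\phi_\xi\LL_0)_e)$. By Lemmas \ref{lem: Levi} and \ref{lem: constant}, $\pi\otimes\sigma$ occurs exactly once in $M$. We claim that $\Phi_0(\LL_0)=M_t$. Indeed, $\lambda$ is central in $G_0$ and acts trivially on the varieties which define $\LL_0$. Hence $A_0=\C[c]\otimes A_0'$, where $A_0'$ is the extension algebra for $G_0/\lambda(\C^*)$ and $c$ is the average of the first $m$ Chern classes. On $\Phi_0(\LL_0)=M\otimes\OO$, the algebra $A_0'$ acts through $M$ and $c$ acts by $t$. This is the module $M_t$.

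\emph{Step 2: comparison.} We claim that $\Phi_0(\Res\FF)\simeq\Phi(\FF)$, functorially in $\FF$. Since $\xi$ is invariant under $\lambda$, hyperbolic restriction commutes with $\phi_\xi$ \cite{Ri}. By the contraction principle,
\[
(\phi_\xi\Res\FF)_e\simeq(\Res\phi_\xi\FF)_e\simeq(q^!\phi_\xi\FF)_e .
\]
By Lemma \ref{lem: constant}, $\phi_\xi\FF$ is constant near $e$ on the $\lambda$-stable vector space $Z_\xi$. The equivariant Thom class of $Z_\xi\cap E_{\ge0}$ in $Z_\xi$ therefore identifies the last term with a fixed shift of $(\phi_\xi\FF)_e$. This proves the claim. Together with Lemma \ref{lem: ind} it gives
\begin{equation}\label{eq: model}
\Phi(\LL)\simeq\Ind M_t .
\end{equation}

We may argue in the same way with $\lambda^{-1}$, writing $z=x^*\boxplus y$. This gives $\Phi(\LL)\simeq\Ind M'_{-t}$, where $M'$ is the module attached to $(x^*,y)$ as in Step 1. We obtain an isomorphism $\psi:\Ind M_t\to\Ind M'_{-t}$ over $\OO$.

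\emph{Step 3: passing to a subquotient.} Let $N_1$ be the smallest submodule of $M$ having $\pi\otimes\sigma$ as a subquotient, and let $N_2$ be its unique maximal submodule. Then $N_1/N_2=\pi\otimes\sigma$. By (J1), the module $\pi_t\rtimes\sigma$ occurs exactly once in $\Ind M_t$ over $\KK$. The two submodules attached to it in the same manner are the modules $\Ind(N_i)_t\otimes\KK$. Their intersections with the lattice $\Ind M_t$ are the modules $\Ind(N_i)_t$.

Over $\KK$ we have $\pi_t\rtimes\sigma\simeq\pi^\vee_{-t}\rtimes\sigma$. Using $\psi$ and (J1), we see that $\pi^\vee\otimes\sigma$ occurs exactly once in $M'$. Let $N_1'\supset N_2'$ be the corresponding submodules of $M'$. By the characterization just given, $\psi$ maps $\Ind(N_i)_t$ onto $\Ind(N_i')_{-t}$. Passing to the quotients proves the first part.

\emph{Step 4: the self-dual case.} A symmetric form on $x$ identifies $W\oplus W^*$ with $W\otimes\C^2$, where $\C^2$ is a symplectic plane. So $G$ contains a subgroup $\SL_2(\C)$ which fixes $z$ and has $\lambda(\C^*)$ as a maximal torus. Its Weyl element defines an $A$-linear automorphism $\iota$ of $\Phi(\LL)$ which is semilinear for $t\mapsto-t$.

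By \eqref{eq: model}, $\Phi(\LL)$ is free over $\OO$. Hence its reduction modulo $t$ is the non-equivariant cohomology of $(\phi_\xi\LL)_e$. The connected group $\SL_2(\C)$ acts trivially on this cohomology, so $\iota$ is the identity modulo $t$. Thus $\iota$ may be regarded as an $\OO$-linear isomorphism $\Ind M_t\to\Ind M_{-t}$ which is the identity modulo $t$. Since $\pi\simeq\pi^\vee$, Step 3 shows that it maps $\Ind(N_i)_t$ onto $\Ind(N_i)_{-t}$. This proves the second part.
\end{proof}

\section{Irreducibility of $\pi\rtimes\sigma$}\label{sec: irred}

\subsection{The Drinfeld functor}

Fix $m\ge1$ and $n\ge0$. Let $N=m+n$ and $X=\C^N\oplus\C^N$. The group $W_k$ acts on $X^{\otimes k}$ by permuting the factors and by applying the involution $1\oplus(-1)$ to them. For an $\HH_k$-module $M$ and an $\HH^A_k$-module $\pi$ put
\[
F(M)=X^{\otimes k}\otimes_{W_k}M,\qquad F(\pi)=X^{\otimes k}\otimes_{S_k}\pi .
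\]
These spaces depend only on the action of the finite Weyl group. There are functorial and associative identifications
\[
F(\pi\times\pi')=F(\pi)\otimes F(\pi'),\qquad F(\pi\rtimes M)=F(\pi)\otimes F(M).
\]
By Schur--Weyl duality, for $k\le N$ the functor $F$ identifies the $W_k$-submodules of $M$ with the $\GL_N\times\GL_N$-submodules of $F(M)$.

In type $A$, the space $U=F(\pi)$ is a module over the Yangian of $\mathfrak{gl}(X)$ \cite{Dri,Ar}. Such a structure is given by a series
\[
T(u)=1+\theta_1u^{-1}+\theta_2u^{-2}+\dots\in(\End X\otimes\End U)[[u^{-1}]]
\]
which satisfies
\begin{equation}\label{eq: RTT}
\mathsf R\,T^{(1)}(u)T^{(2)}(v)=T^{(2)}(v)T^{(1)}(u)\,\mathsf R,\qquad\mathsf R=u-v-P .
\end{equation}
The superscripts refer to two copies of $X$, and $P$ is their flip. The entries of $\theta_1$ give the action of $\mathfrak{gl}(X)$ on $U$, and $T$ commutes with the diagonal action of $\SL(X)$. We use the following facts (see \cite{Ar,Mo}).
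\begin{enumerate}
\item[(D1)] The series of $F(\pi\times\pi')$ is $T_1(u)T'_2(u)$, where the subscripts indicate the tensor factor. The series of $F(\pi_t)$ is $T(u\pm t)$, with a sign that depends only on conventions.
\item[(D2)] For $k<\dim X$, the functor $F$ is exact and faithful on $\HH^A_k$-modules and preserves irreducibility. The Drinfeld polynomials of $F(\pi)$ encode the multisegment of $\pi$.
\item[(D3)] A finite-dimensional irreducible module has a highest $\mathfrak{sl}(X)$-weight, of multiplicity one. Its Drinfeld polynomials determine it up to multiplication of $T$ by a scalar series. They are multiplicative in irreducible tensor products.
\end{enumerate}

\subsection{Tensor factors}

Let $(U,T)$ and $(U',T')$ be Yangian modules. We call a subspace $\cS\subset\Hom(U',U)$ \emph{stable} if
\[
T(u)(1\otimes\cS)T'(u)^{-1}\subset(\End X\otimes\cS)[[u^{-1}]].
\]
Sums and products of stable subspaces are stable. If $\cS$ is stable, then $\cS U'$ is a submodule of $U$.

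\begin{lem}\label{lem: factor}
Let $\pi$ be a prime $\HH^A_m$-module and $U=F(\pi)$. The only stable unital subalgebras of $\End U$ are $\C$ and $\End U$.
\end{lem}

\begin{proof}
Let $\BB$ be such a subalgebra. Conjugation by $T$ is a homomorphism
\[
\delta=\sum_k\delta_ku^{-k}:\BB\to(\End X\otimes\BB)[[u^{-1}]],\qquad\delta_0(f)=1\otimes f .
\]

\emph{Step 1: $\BB$ is a matrix algebra.} Let $\rad$ be the radical of $\BB$, and suppose that $\rad^l=0$. We show by induction on $k$ that the matrix entries of $\delta_k$ preserve $\rad$, adapting the classical argument for derivations. Such an entry $d$ satisfies
\[
d(ff')=d(f)f'+f\,d(f')+\sum d'(f)d''(f'),
\]
where $d'$ and $d''$ are entries of the $\delta_j$ with $0<j<k$, and so preserve $\rad$. It follows that $d(\rad)+\rad$ is an ideal. Now apply $d$ to the product $f_1\cdots f_l=0$ of elements of $\rad$, and repeat this $l$ times in all. Every term in which some factor has not been acted on by $d$ lies in $\rad$. Therefore $l!\,d(f_1)\cdots d(f_l)\in\rad$. So $d(\rad)+\rad$ is a nilpotent ideal, and $d(\rad)\subset\rad$.

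Thus $\rad$ is stable and $\rad U$ is a proper submodule of $U$. Hence $\rad=0$. If $f$ is a central idempotent of $\BB$, then $\delta(f)$ and $1\otimes f$ are commuting idempotents with the same constant term. They are therefore equal, and $f$ is $0$ or $1$ by Schur's lemma. We conclude that $U=U_1\otimes U_2$ as a vector space, with $\BB=\End U_1\otimes1$.

\emph{Step 2: the series $T$ factors.} By the Skolem--Noether theorem over $\C[[u^{-1}]]$, the homomorphism $\delta$ is conjugation by a series $T_1$ with coefficients in $\End X\otimes\End U_1$ and constant term $1$. This series is unique up to right multiplication by a series with coefficients in $\End X$. We make it unique by requiring that its partial trace over $U_1$ be the constant $\dim U_1$. The series $T_2=T_1^{-1}T$ commutes with $\BB$, so its coefficients lie in $\End X\otimes\End U_2$.

Considering $\delta_1$, we see that $\SL(X)$ normalizes $\BB$. Since $\SL(X)$ is simply connected, $U=U_1\otimes U_2$ is a tensor product of $\SL(X)$-modules. By uniqueness, $T_1$ and $T_2$ are invariant under $\SL(X)$.

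\emph{Step 3: the factors are Yangian modules.} Substituting $T=T_1T_2$ in \eqref{eq: RTT} gives
\[
\big(T_1^{(2)}T_1^{(1)}\big)^{-1}\,\mathsf R\,T_1^{(1)}T_1^{(2)}=T_2^{(2)}T_2^{(1)}\,\mathsf R\,\big(T_2^{(1)}T_2^{(2)}\big)^{-1}.
\]
Call this operator $\mathsf R'$. It acts trivially on $U_1$ and on $U_2$, and it is invariant. So it acts by scalars on $\operatorname{Sym}^2X$ and on $\bigwedge^2X$. The left-hand side shows that $\mathsf R$ and $\mathsf R'$ have the same determinant on every weight space of $X\otimes X\otimes U_1$.

By (D3) for $U$, the module $U_1$ has a highest weight $\nu$, of multiplicity one. Let $\eta_1$ and $\eta_2$ be the first two weights of $X$. The space of weight $2\eta_1+\nu$ is a line in $\operatorname{Sym}^2X\otimes U_1$, so $\mathsf R'=\mathsf R$ on $\operatorname{Sym}^2X$. The space of weight $\eta_1+\eta_2+\nu$ meets $\bigwedge^2X\otimes U_1$ in a line, so $\mathsf R'=\mathsf R$ on $\bigwedge^2X$ as well. Hence $T_1$ and $T_2$ satisfy \eqref{eq: RTT}.

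Thus $U=U_1\otimes U_2$ as Yangian modules. By (D2) and (D3), the multisegment of $\pi$ is the sum of the multisegments of two irreducible modules $\pi_1,\pi_2$ with $\dim F(\pi_i)=\dim U_i$. Then $\pi$ is a subquotient of $\pi_1\times\pi_2$, and their images under $F$ have the same dimension. So $\pi=\pi_1\times\pi_2$. Since $\pi$ is prime, one of the $U_i$ is one-dimensional.
\end{proof}

\subsection{From intertwining operators to irreducibility}

\begin{prop}\label{prop: alg}
Let $\pi$ be prime and $\square$-irreducible, and let $\sigma$ be irreducible. Suppose that one of the following holds.
\begin{enumerate}
\item $\pi\not\simeq\pi^\vee$, and there is an isomorphism $\kappa(t):\pi_t\rtimes\sigma\to\pi^\vee_{-t}\rtimes\sigma$ over $\OO$.
\item $\pi\simeq\pi^\vee$, and there is an isomorphism $\kappa(t):\pi_t\rtimes\sigma\to\pi_{-t}\rtimes\sigma$ over $\OO$ with $\kappa(0)=1$.
\end{enumerate}
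Then $\pi\rtimes\sigma$ is irreducible.
\end{prop}

\begin{proof}
Let $\tau$ be a submodule of $\pi\rtimes\sigma$. Put $U=F(\pi)$ and $U'=F(\pi^\vee)$, with series $T$ and $T'$. We use the same letter for a homomorphism and for its image under $F$.

It suffices to show that $F(\tau)\subset U\otimes F(\sigma)$ is preserved by $\End U\otimes1$. Indeed, in that case $F(\tau)=U\otimes F(\sigma')$ for a $W_n$-submodule $\sigma'$ of $\sigma$, by Schur--Weyl duality. So $\tau$ is the $W_{m+n}$-submodule induced from $\pi\otimes\sigma'$. The intersection of $\tau$ with the generating subspace $\pi\otimes\sigma$ is then $\pi\otimes\sigma'$, and it is preserved by $\HH^A_m\otimes\HH_n$. Hence $\sigma'$ is $0$ or $\sigma$.

By Lemma \ref{lem: factor}, we only need to find a stable subalgebra $\BB\ne\C$ of $\End U$ which preserves $F(\tau)$.

Normalize the intertwining operators
\[
R(t):\pi_t\times\pi\to\pi\times\pi_t,\qquad R'(t):\pi\times\pi^\vee_{-t}\to\pi^\vee_{-t}\times\pi
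\]
so that they are defined over $\OO$ and are non-zero at $t=0$. Since $\pi\times\pi$ is irreducible, we may assume that $R(0)=1$. By (J1) and (J2), the operator
\begin{equation}\label{eq: triple}
R'(t)_{12}\,\kappa(t)_{23}\,R(t)_{12}
\end{equation}
on $U\otimes U\otimes F(\sigma)$ is a $\KK$-multiple of $J_{\pi,\pi\rtimes\sigma}$. By functoriality, each of its Taylor coefficients maps $U\otimes F(\tau)$ into $U'\otimes F(\tau)$.

\emph{Case 1.} Let $\tau'=\kappa(0)\tau$. Write $R'(0)=\sum_jg_j\otimes f_j$, where the $g_j\in\Hom(U,U')$ are linearly independent and $f_j\in\Hom(U',U)$. Let $\cS\ne0$ be the span of the $f_j$. The constant term of \eqref{eq: triple} gives $\cS F(\tau')\subset F(\tau)$. Since $R'(0)$ is a homomorphism of Yangian modules, (D1) gives $R'(0)T_1T'_2=T'_1T_2R'(0)$. Equivalently,
\[
\sum_j(T'^{-1}g_jT)\otimes f_j=\sum_jg_j\otimes(Tf_jT'^{-1}).
\]
This shows that $\cS$ is stable.

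Now interchange $\pi$ and $\pi^\vee$, and use $\kappa(-t)^{-1}$ in place of $\kappa(t)$. We get a non-zero stable subspace $\cS'\subset\Hom(U,U')$ with $\cS'F(\tau)\subset F(\tau')$. The unital algebra $\BB$ generated by $\cS\cS'$ is stable and preserves $F(\tau)$.

Suppose that $\BB=\C$. Since $U'$ is irreducible, $\cS'U=U'$, and so $\cS\cS'\ne0$. As $\dim U=\dim U'$, it follows that $\cS$ is spanned by an invertible map $f$. Stability means that $TfT'^{-1}=c(u)\otimes f$ for a series $c(u)$ with coefficients in $\End X$. The coefficient of $u^{-1}$ shows that $\mathfrak{sl}(X)$ preserves the line $\C f$, so $f$ is invariant under $\SL(X)$. Then $c(u)$ is invariant, hence scalar. Thus $U$ and $U'$ have the same Drinfeld polynomials, and $\pi\simeq\pi^\vee$. This contradicts our assumption.

\emph{Case 2.} Identify $\pi^\vee$ with $\pi$. We may then take $R'(t)=R(t)$. Write $R(t)=1+tH+\cdots$ and $\kappa(t)=1+t\kappa_1+\cdots$. The coefficient of $t$ in \eqref{eq: triple} is $2H_{12}+1\otimes\kappa_1$, and it preserves $U\otimes F(\tau)$. Write
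\[
H=1\otimes f_0+\sum_{j\ge1}g_j\otimes f_j
\]
with $1,g_1,g_2,\dots$ linearly independent. Then the $f_j$ with $j\ge1$ preserve $F(\tau)$. Let $\BB$ be the unital algebra that they generate.

By (D1) we have $R(t)T_1(u\pm t)T_2(u)=T_1(u)T_2(u\pm t)R(t)$. Its linear term in $t$, known in the theory of spin chains as the Sutherland equation, reads
\begin{equation}\label{eq: Suth}
T_1^{-1}HT_1\pm T_1^{-1}\dot T_1=T_2HT_2^{-1}\pm\dot T_2T_2^{-1},
\end{equation}
where the dot denotes $d/du$. Reduce \eqref{eq: Suth} modulo the operators which are scalar on the first copy of $U$. We find that the span of $1,f_1,f_2,\dots$ is stable. Hence $\BB$ is stable.

Suppose that $\BB=\C$, so that $H=1\otimes f_0+g\otimes1$. Separating the two copies of $U$ in \eqref{eq: Suth}, we get
\[
T^{-1}gT-g\pm T^{-1}\dot T\in(\End X\otimes1)[[u^{-1}]].
\]
The coefficient of $u^{-1}$ is $[g,\theta_1]$. Its partial trace over $U$ is zero, so it vanishes, and $g$ commutes with $\mathfrak{gl}(X)$. The coefficient of $u^{-2}$ now gives $[g,\theta_2]\mp\theta_1\in\End X\otimes1$. Multiply this by an element of $\mathfrak{sl}(X)$ acting on $U$, and take the partial trace over $U$. We find that the trace form of $\mathfrak{sl}(X)$ on $U$ is zero. This is impossible, because $U$ is a non-zero polynomial representation of degree $m$ with $0<m<\dim X$.
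\end{proof}

\subsection{The main result}

\begin{thm}\label{thm: main}
Let $C$ be a rigid orthogonal component of $\Lambda_W$ and let $D$ be any component of $\Lambda_V$. Suppose that $x\boxplus y$ is regular for some $(x,y)\in C\times D$. Then $\pi(C)\rtimes\sigma(D)$ is irreducible, and
\[
\pi(C)\rtimes\sigma(D)\simeq\sigma(x\boxplus y).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem: Levi} and Corollary \ref{cor: sum}, $\sigma(x\boxplus y)$ is a subquotient of $\pi(C)\rtimes\sigma(D)$. So it is enough to prove irreducibility. Regularity is open and $C\times D$ is irreducible, so we may assume that $x$ is rigid. We argue by induction on the number of indecomposable summands of $x$. There is nothing to prove if $x=0$.

Write $x=x_1\oplus x_2$ with $x_1$ indecomposable, and put $y_2=x_2\boxplus y$. Then $x\boxplus y=x_1\boxplus y_2$, so $y_2$ is regular by Lemma \ref{lem: Levi}. By Theorem \ref{thm: GL} and the induction hypothesis,
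\[
\pi(x)\rtimes\sigma(y)=\pi(x_1)\times\pi(x_2)\rtimes\sigma(y)=\pi(x_1)\rtimes\sigma(y_2).
\]
The module $\pi(x_1)$ is $\square$-irreducible by Theorem \ref{thm: GL} and prime by Lemma \ref{lem: prime}. If it is not self-dual, we apply the first parts of Propositions \ref{prop: geom} and \ref{prop: alg}. If it is self-dual, then $x_1\simeq x_1^*$ by rigidity, so $x_1$ has a symmetric form, and we apply their second parts.
\end{proof}

\section{Applications}\label{sec: appl}

\subsection{A linear criterion}

Let $z=x\boxplus y$. The action of $\g$ and the differential of the moment map at $z$ form a complex
\[
\g\longrightarrow E\oplus E^*\xrightarrow{\ d\mu_z\ }\g^* .
\]
It is graded by the weights of $\lambda$, which lie between $-2$ and $2$. Let $\mathcal H_k(x,y)$ be its middle cohomology in weight $k$. The complex is self-dual, so $\mathcal H_{-k}$ is dual to $\mathcal H_k$.

\begin{prop}\label{prop: linear}
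Let $C$ be rigid and orthogonal, and let $D$ be arbitrary. If $\mathcal H_1(x,y)=\mathcal H_2(x,y)=0$ for some $(x,y)\in C\times D$, then $\pi(C)\rtimes\sigma(D)$ is irreducible.
\end{prop}

\begin{proof}
By semicontinuity we may assume that $x$ and $y$ are regular. For $k\ne0$ choose a complement $B_k$ of $\g_kz$ in $(E\oplus E^*)_k$. Put $B=\bigoplus_{k\ne0}B_k$ and $S=(E\oplus E^*)_0\oplus B$. The action map $G\times S\to E\oplus E^*$ is smooth at $(1,z)$.

The components of $\mu$ of non-zero weight vanish on $(E\oplus E^*)_0$. By assumption, their differential at $z$ is injective on $B$. By the implicit function theorem, $S\cap\Lambda=\Lambda_0$ near $z$. So the inverse image of $\Lambda$ in $G\times S$ is smooth at $(1,z)$, and $z$ is regular. Now apply Theorem \ref{thm: main}.
\end{proof}

Both spaces are easy to compute. The complex in weight $2$ does not involve $y$. It is the part fixed by an involution in the standard complex which computes $\Ext_\Pi(x^*,x)$. Hence
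\begin{equation}\label{eq: H2}
\mathcal H_2(x,y)=\mathcal H_2(x)\text{ is a direct summand of }\Ext^1_\Pi(x^*,x).
\end{equation}
By Theorem \ref{thm: GL}, it vanishes if $x$ is rigid and $\pi(x)\times\pi(x)^\vee$ is irreducible.

For weight $1$, let $h(x,y)$ be the dimension of the space of graded maps $W\to V$ which commute with $a$ and $b$ and whose image is orthogonal to $v$ and $v'$. The parts of weight $-1$ and $1$ of the stabilizer of $z$ in $\g$ have dimensions $h(x,y)$ and $h(x^*,y)$. Taking the Euler characteristic of the complex, we get
\begin{equation}\label{eq: H1}
\dim\mathcal H_1(x,y)=h(x,y)+h(x^*,y)+\dim W_\alpha+\dim W_{-\alpha}-(W,V),
\end{equation}
where
\[
(W,V)=\sum_r\dim V_r\,(2\dim W_r-\dim W_{r-1}-\dim W_{r+1}).
\]

Given representatives of the orbits of $\pi$ and $\sigma$, points of $C$ and $D$ are obtained by solving linear equations. Thus Proposition \ref{prop: linear} certifies irreducibility by the ranks of matrices with $O((m+n)^2)$ rows and columns. No Kazhdan--Lusztig polynomials are needed.

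\subsection{Speh representations}

The rigid module of an essentially Speh representation is $x=\C[a,b]/(a^p,b^q)$, with its generator in some degree $c$. Its support is the segment $I=\{c-q+1,\dots,c+p-1\}$, and its socle has degree $c'=c+p-q$. Among the modules supported in $I$, it is the projective cover of the simple module of degree $c$.

For $y\in\Lambda_V$ let $V^I$ be the largest graded subspace of $V$ which is preserved by $a$ and $b$, is supported in $I$, and is orthogonal to $v$ and $v'$. The maps $a$ and $b$ commute on $V^I$. Hence $h(x,y)=\dim V^I_c$, and likewise $h(x^*,y)=\dim V^{-I}_{-c'}$. Combining \eqref{eq: H1}, \eqref{eq: H2} and Example \ref{ex: ladder}, we obtain:

\begin{coro}\label{cor: Speh}
Let $\pi=\pi(x)$ be essentially Speh, and suppose that $\mathcal H_2(x)=0$. (This holds if $\pi\times\pi^\vee$ is irreducible, and in particular if $\pi$ is unitarizable.) Let $\sigma=\sigma(D)$ be any irreducible representation. If some $y\in D$ satisfies
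\[
\dim\frac{V_c}{V^I_c}+\dim\frac{V_{-c'}}{V^{-I}_{-c'}}=\dim V_{c-q}+\dim V_{c+p}+\dim W_\alpha+\dim W_{-\alpha},
\]
then $\pi\rtimes\sigma$ is irreducible.
\end{coro}

\begin{exam}
Let $\pi$ be any Speh representation with support $I=\{-d,\dots,d\}$, so that $c'=-c$. Suppose that $V$ is supported in $I$. If $\alpha\notin I$, then $V^I=V$ and both sides of the equation vanish. So $\pi\rtimes\sigma$ is irreducible for every such $\sigma$.

Now suppose that $\alpha\in I$, and that $D$ contains a point with $v'=0$ and $a^{d-\alpha}b^{d+\alpha}v\ne0$. Then $v$ generates the projective cover $Q$, among the modules supported in $I$, of the simple module of degree $\alpha$. We have $V^I=Q^\perp$. The left-hand side of the equation is $2\dim Q_{-c}=2\dim Q_c$. This equals $2\dim W_\alpha$, since the Cartan matrix of the preprojective algebra is symmetric. So $\pi\rtimes\sigma$ is irreducible. In contrast, $\pi\rtimes\sigma_c$ is reducible whenever the support of $\pi$ contains $\alpha$ \cite[Theorem 1.1]{LT}.
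\end{exam}

\subsection{Supercuspidal $\sigma$}

The supercuspidal representation $\sigma_c$ corresponds to $V=0$. In this case $\mathcal H_1=W_\alpha\oplus W_{-\alpha}$. We get a sufficient condition for the question raised in \cite[\S1]{LT}, valid beyond ladder representations.

\begin{coro}
Let $x$ be rigid and orthogonal. If $W_\alpha=W_{-\alpha}=0$ and $\mathcal H_2(x)=0$, then $\pi(x)\rtimes\sigma_c$ is irreducible.
\end{coro}

\begin{rem}\label{rem: converse}
Two questions remain open. The first is whether regularity in Theorem \ref{thm: main} is also necessary for irreducibility, as its analogue is for the general linear group by Theorem \ref{thm: GL}. Extensions of symplectic modules can be obstructed, so regularity may be weaker than the vanishing of $\mathcal H_1$ and $\mathcal H_2$. It is therefore the better candidate for an exact criterion. The second question is whether every rigid module is orthogonal. We know of no counterexample. The hypothesis was used only in order to apply the second part of Proposition \ref{prop: geom}.
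\end{rem}

\begin{thebibliography}{CFMMX}

\bibitem[AL]{AL} A. Aizenbud and E. Lapid, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties I: definition and properties}, Pure Appl. Math. Q. 21 (2025), 5--41.

\bibitem[Ar]{Ar} T. Arakawa, \emph{Drinfeld functor and finite-dimensional representations of Yangian}, Comm. Math. Phys. 205 (1999).

\bibitem[At]{At} H. Atobe, \emph{On the socles of certain parabolically induced representations of $p$-adic classical groups}, Represent. Theory 26 (2022).

\bibitem[AM]{AM} H. Atobe and A. M\'inguez, \emph{The explicit Zelevinsky--Aubert duality}, Compos. Math. 159 (2023).

\bibitem[Br]{Br} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[CH]{CH} D. Ciubotaru and V. Heiermann, \emph{On the reducibility of induced representations for classical $p$-adic groups and related affine Hecke algebras}, arXiv:1710.06223.

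\bibitem[CFMMX]{CFMMX} C. Cunningham, A. Fiori, A. Moussaoui, J. Mracek and B. Xu, \emph{Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples}, Mem. Amer. Math. Soc. 276 (2022).

\bibitem[Dri]{Dri} V. Drinfeld, \emph{Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. 20 (1986).

\bibitem[Dro]{Dro} J. Droschl, \emph{Socle formulas and pole orders in type A via vanishing cycles}, arXiv:2612.02107.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006).

\bibitem[H]{H} V. Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques}, Selecta Math. 17 (2011).

\bibitem[J]{J} C. Jantzen, \emph{On supports of induced representations for symplectic and odd-orthogonal groups}, Amer. J. Math. 119 (1997).

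\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[K]{K} S. Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. 148 (2009).

\bibitem[LM1]{LM1} E. Lapid and A. M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. 22 (2016).

\bibitem[LM2]{LM2} E. Lapid and A. M\'inguez, \emph{Conjectures and results about parabolic induction of representations of $\GL_n(F)$}, Invent. Math. 222 (2020).

\bibitem[LM3]{LM3} E. Lapid and A. M\'inguez, \emph{Socle formulas for rigid irreducible components of Lusztig's nilpotent varieties in type $A$}, arXiv:2610.26764.

\bibitem[LT]{LT} E. Lapid and M. Tadi\'c, \emph{Some results on reducibility of parabolic induction for classical groups}, Amer. J. Math. 142 (2020).

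\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

\bibitem[Mo]{Mo} A. Molev, \emph{Yangians and classical Lie algebras}, Amer. Math. Soc., 2007.

\bibitem[Mu]{Mu} G. Mui\'c, \emph{Reducibility of standard representations}, Pacific J. Math. 222 (2005).

\bibitem[Ri]{Ri} T. Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019).

\bibitem[Sa]{Sa} J. Sauter, \emph{Generalized quiver Hecke algebras}, arXiv:1306.3892.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Canonical bases and affine Hecke algebras of type B}, Invent. Math. 185 (2011).

\end{thebibliography}

\end{document}
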